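\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\ql}{\overline{\bQ}_\ell}
\newcommand{\qab}{\bQ^{\mathrm{ab}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tens}{\otimes}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Gt}{\widetilde{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
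\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Character sheaves on unipotent groups]{A short proof of Boyarchenko's
theorem on character sheaves and characters of unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_0$ be a unipotent group over $\bF_q$, possibly disconnected.
Boyarchenko proved that the suitably normalized trace functions of the
Frobenius-stable character sheaves form an orthonormal basis of the class
functions on the pure inner forms of $G_0$, compatibly with $\bL$-packets.
Starting from the same structure theory, we give a short proof of all five
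parts of his theorem. It uses neither Gabber's theorem on intermediate
extensions, nor Galois descent for idempotents, nor twisted character theory.

The proof also gives a smaller ring of values. If $G_0$ has exponent $p^r>2$,
then $\bZ[\mu_{p^{2r}},p^{-1}]$ can be replaced by $\bZ[\mu_{p^r},p^{-1}]$.
This answers a question of Boyarchenko.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article concerns the last of three papers on unipotent groups in
characteristic $p$. In \cite{B1} Boyarchenko related their representations to
admissible pairs. In \cite{BD} Boyarchenko and Drinfeld developed the theory
of character sheaves over an algebraically closed field, whose existence
Lusztig \cite{Lu} had predicted. The two subjects are joined by
\cite[Thm.~2.17]{B2}, which settled conjectures of Drinfeld. Deshpande later
computed the resulting transition matrices \cite{De2} and extended the basis
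theorem to neutrally solvable groups \cite{De3}. Our aim is a simpler proof
of \cite[Thm.~2.17]{B2}.

\medbreak

For a connected group $G_0$ over $\bF_q$, the theorem provides an orthonormal
basis of the class functions on $G_0(\bF_q)$ indexed by the Frobenius-stable
character sheaves (Theorem \ref{t:connected}). In general all pure inner forms
of $G_0$ must be treated together (Theorem \ref{t:main}).

\medbreak

Apart from the standard $\ell$-adic formalism, we use only the results of
\cite{B1,BD} recalled in \S\ref{ss:properties}, \S\ref{ss:admissible} and
\S\ref{ss:ind}. All of them are also inputs to the original proof, and none
concerns the action of Frobenius on character sheaves. No result of \cite{B2}
is assumed. The savings come from four changes.

\begin{enumerate}[(1)]
\item We prove the basis property first, for arbitrary Weil structures.
Spanning is easy, because a delta-function is the trace function of a
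pushforward from a point. This replaces the basis theorems for twisted
characters, homogeneous spaces and central extensions
\cite[\S\S6.7, A.15--A.17]{B2}.
\item It follows that a Frobenius-stable minimal idempotent has a nonzero
trace function. A count of ranks then produces its rational form and a
rational admissible pair together. This replaces the descent argument, the
stalk computation and the induction formula of
\cite[\S\S6.1, 6.2, A.10]{B2}.
\item We compare Verdier duality with complex conjugation on a local system,
before inducing it. So Gabber's theorem \cite{Fu}, used in
\cite[\S6.3]{B2}, is not needed.
\item The local system is normalized by writing down one unitary intertwining
operator. This replaces the classification of Hermitian lattices in
\cite[\S A.18]{B2}.
\end{enumerate}

The smaller ring of values, asked for in \cite[Rem.~1.9]{B2}, comes from the
first step in the proof of Lemma \ref{l:heis}. The plan of the proof is given
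at the end of \S\ref{ss:main}.

\subsection*{Acknowledgments}
Several ideas are borrowed, although we prove what we use. The computation in
Proposition \ref{p:basis}(a), the isotypic decomposition in Proposition
\ref{p:basis}(b), the use of positivity in Proposition \ref{p:complete}, and
the deduction of purity from $\ind=\Ind$ follow
\cite[\S\S6.4, 6.8, A.3, 6.6]{B2}. The treatment of pure inner forms by stacks
is Beilinson's \cite[\S4.2]{B2}. The description of Heisenberg character
sheaves as local systems on orbits is due to Deshpande \cite{De1}, and the
group $U_0$ below appears in \cite[\S6.10]{B2}. The idea behind Lemma
\ref{l:unitary}, to use the Hermitian form of a monomial representation and
rescale by a Gauss sum, is Drinfeld's \cite[\S A.18]{B2}.

\subsection*{Notation}
Let $q$ be a power of a prime $p$, let $\bF$ be an algebraic closure of
$\bF_q$, and let $\ell\ne p$ be a prime. Varieties and groups are taken up to
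perfectization, which changes neither points nor sheaves; ``smooth'' is
understood accordingly. Objects over $\bF_q$ carry a subscript $0$, and
dropping it means base change to $\bF$. The Frobenius endomorphism is $F$, and
a complex $M$ is \emph{$F$-stable} if $F^*M\cong M$. All sheaf functors are
derived, and $\bD$ is Verdier duality. The trace function of $M_0$ is
$t_{M_0}$. A bar denotes complex conjugation on $\qab\subset\ql$.

Throughout, $G_0$ is a unipotent group over $\bF_q$, and $r\ge1$ is the least
integer with $g^{p^r}=1$ for all $g\in G(\bF)$. Put
\[
R=\bZ[\mu_{p^r},p^{-1}]\ \text{ if } p^r>2,\qquad
R=\bZ[\mu_4,2^{-1}]\ \text{ if } p^r=2.
\]
In both cases $R\subset\bZ[\mu_{p^{2r}},p^{-1}]$. Fix $\tau\in R^\times$ with
$\tau\bar\tau=p$: a quadratic Gauss sum if $p$ is odd, and $1+i$ if $p=2$.

\section{The connected case}

\subsection{Recollections on character sheaves}
Connectedness is not assumed until \S\ref{ss:connected}. If $G$ acts on a
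variety $X$, then $\sD_G(X)$ is the bounded constructible $\ql$-derived
category of the stack $G\backslash X$ \cite{LO}; likewise over
$\bF_q$.\footnote{In \cite{B2} a naive definition is used. Over $\bF$ the two
agree \cite[App.~C]{BD}. Over $\bF_q$, every object occurring in Theorem
\ref{t:main} is a shifted perverse sheaf, and for these the two agree by
smooth descent.} The group $G$ acts on itself by conjugation. Convolution with
compact supports, written $*$, makes $\sD_G(G)$ a braided monoidal category.
Its unit $\e$ is the delta-sheaf at $1$.

An object $e$ is a \emph{weak idempotent} if $e*e\cong e$. It is a
\emph{closed idempotent} if it has an \emph{idempotent arrow}, that is, a
morphism $\eta:\e\to e$ whose convolution with $\id_e$ is invertible. A
\emph{minimal idempotent} is a closed idempotent $e\neq0$ whose convolution
with each closed idempotent is $0$ or isomorphic to $e$. Thus nonisomorphic
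minimal idempotents have zero convolution.

For minimal $e$, let $e\sD_G(G)$ be the full subcategory of objects $M$ with
$e*M\cong M$, and let $\sM_e^{perv}$ consist of those that are perverse on
$G$. The isomorphism classes of indecomposable objects of $\sM_e^{perv}$ form
the \emph{$\bL$-packet} $\bL(e)$. The union of the $\bL$-packets is the set
$CS(G)$ of \emph{character sheaves}. The $F$-stable elements form subsets
$\bL(e)^F$ and $CS(G)^F$.

\subsection{Properties of $\bL$-packets}\label{ss:properties}

\begin{thm}[{\cite[Thm.~1.15, Prop.~2.22]{BD}}]\label{t:BD}
Let $e$ be a minimal idempotent with idempotent arrow $\eta$.
\begin{enumerate}[\upshape(a)]
\item The category $\sM_e^{perv}$ is abelian and semisimple, with finitely many
simple objects, one of which is a shift of $e$. The canonical functor
$D^b(\sM_e^{perv})\to e\sD_G(G)$ is an equivalence.
\item The inclusion of $e\sD_G(G)$ has left adjoint $N\mapsto e*N$, with unit
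$\eta*\id_N$.
\end{enumerate}
\end{thm}

Consequently, for $M,N\in CS(G)$,
\begin{equation}\label{e:hom}
\Hom_{\sD_G(G)}(M,N[i])=
\begin{cases}\ql\cdot\id&\text{if $M=N$ and $i=0$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, let $N\in\bL(e)$. If $M\in\bL(e)$, apply (a). If not, then $e*M=0$ and
(b) applies.

\subsection{Connected groups over finite fields}\label{ss:connected}

\begin{thm}\label{t:connected}
Let $G_0$ be connected. Each $M\in CS(G)^F$ is the base change of a perverse
sheaf $M_0$, pure of weight $0$, whose trace functions over all $\bF_{q^n}$
have values in $R$. The functions $t_{M_0}$ form a basis of the $\qab$-valued
class functions on $G_0(\bF_q)$, orthonormal for the form
$\sum_g\phi_1(g)\overline{\phi_2(g)}$.
\end{thm}

This is contained in Theorem \ref{t:main}.

\section{The disconnected case}

\subsection{Pure inner forms}\label{ss:forms}
Put $\Pi=\pi_0(G)$. For $g\in G(\bF)$, the map $F_g=\Ad(g)\circ F$ is the
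Frobenius of an $\bF_q$-form of $G$. By Lang's theorem this form depends only
on the $F$-conjugacy class $\al$ of the image of $g$ in $\Pi$. These classes
make up $H^1(\bF_q,G_0)$, and the form is the \emph{pure inner form}
$G_0^\al$.

Equivalently, $\al$ is an $\bF_q$-point of the classifying stack $BG_0$, with
automorphism group $G_0^\al$; so $BG_0^\al=BG_0$. The adjoint quotient
$[G_0]=G_0\backslash G_0$ is the inertia stack of $BG_0$. It is a group over
$BG_0$ whose fiber at $\al$ is $G_0^\al$. Therefore
$\sD_{G_0}(G_0)=\sD_{G_0^\al}(G_0^\al)$, and we write $M_0\mapsto M_0^\al$ for
this identification. Convolution and $\bD$ are operations relative to $BG_0$,
while perversity and weights can be tested on any fiber. So the identification
respects all four.

\subsection{$\bL$-packets of irreducible characters}
The groupoid $[G_0](\bF_q)$ is the disjoint union of the conjugation groupoids
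of the groups $G_0^\al(\bF_q)$. The $\ql$-valued functions on its isomorphism
classes therefore form the convolution algebra
\[
\cC=\prod_{\al\in H^1(\bF_q,G_0)}
\bigl\{\text{class functions } G_0^\al(\bF_q)\to\ql\bigr\}.
\]
The irreducible characters of all the $G_0^\al(\bF_q)$ form a basis of $\cC$,
and are multiples of its primitive idempotents. An object
$M_0\in\sD_{G_0}(G_0)$ has the trace function
$T_{M_0}=(t_{M_0^\al})_\al\in\cC$, and $T_{M_0*N_0}=T_{M_0}*T_{N_0}$.

Let $e_0$ be a weak idempotent whose base change is a minimal idempotent. Its
\emph{$\bL$-packet of irreducible characters} consists of the irreducible
characters $\chi$ with $T_{e_0}*\chi=\chi$. Since $T_{e_0}$ is idempotent,
this packet is a basis of the ideal $T_{e_0}*\cC$. We let a function $\phi$
act on a representation $\rho$ by $\rho(\phi)=\sum_g\phi(g)\rho(g^{-1})$. Then
the character of an irreducible representation $\rho$ of $G_0^\al(\bF_q)$ lies
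in the packet exactly when $\rho(t_{e_0^\al})=\id$.

For $\phi=(\phi_\al)\in\cC$ put
\begin{equation}\label{e:integral}
\int\phi=\sum_\al\frac{q^{\dim G}}{\abs{G_0^\al(\bF_q)}}
\sum_{x\in G_0^\al(\bF_q)}\phi_\al(x)
=\frac1{\abs\Pi}\sum_{g}\ \sum_{x\in G^{F_g}}\phi_{[g]}(x),
\end{equation}
where $g$ runs over representatives of the elements of $\Pi$ and $[g]$ is its
class. The two expressions agree because
$\abs{G^{F_g}}=q^{\dim G}\abs{\Pi^{F_g}}$ by Lang's theorem, while $[g]$ has
$\abs\Pi/\abs{\Pi^{F_g}}$ elements.

\subsection{Admissible pairs}\label{ss:admissible}
Let $H_0\subset G_0$ be a closed connected subgroup of dimension $h$. Let
$\cL_0$ be a \emph{multiplicative} local system on $H_0$: it has rank $1$, and
its pullback under multiplication is $\cL_0\boxtimes\cL_0$. By
\cite[Lemma~7.3]{B1}, $\cL_0$ is associated to a central extension
\begin{equation}\label{e:extension}
1\to A\to\Ht_0\xrightarrow{\ \varpi\ }H_0\to1
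\end{equation}
and a faithful character of $A$, where $A$ is finite and constant and $\Ht_0$
is connected and unipotent. The normalizer of $H_0$ acts on the Serre dual
$H_0^*$, the moduli space of multiplicative local systems. The stabilizer
$G_0'$ of $\cL_0$ is the \emph{normalizer} of the pair $(H_0,\cL_0)$.

The pair is \emph{admissible} if, over $\bF$, the group $G'^\circ/H$ is
commutative, the map $G'^\circ/H\to(G'^\circ/H)^*$ defined by $\cL$ and the
commutator is an isogeny, and for each $g\notin G'$ the local system $\cL$ and
its $g$-conjugate differ on $(H\cap g^{-1}Hg)^\circ$. These conditions enter
only through Theorems \ref{t:pairs} and \ref{t:ind}.

\begin{thm}[{\cite[Thm.~7.1]{B1}}]\label{t:pairs}
For each irreducible representation $\rho$ of $G_0(\bF_q)$ there is an
admissible pair $(H_0,\cL_0)$ for $G_0$ such that the character $t_{\cL_0}$
occurs in $\rho|_{H_0(\bF_q)}$.
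\end{thm}

Given an admissible pair, let $e_0'\in\sD_{G_0'}(G_0')$ be the extension by
zero of $\cL_0[2h](h)$, with the equivariant structure that is trivial on the
stalk at $1$. The \emph{idempotent defined by the pair} is $\ind e_0'$, where
$\ind$ is the functor of \S\ref{ss:ind}.

\subsection{The main result}\label{ss:main}
The following is \cite[Thm.~2.17]{B2}, with $R$ in place of
$\bZ[\mu_{p^{2r}},p^{-1}]$.

\begin{thm}\label{t:main}
Let $G_0$ be a unipotent group over $\bF_q$, and let $e\in\sD_G(G)$ be an
$F$-stable minimal idempotent.
\begin{enumerate}[\upshape(a)]
\item Up to isomorphism, exactly one weak idempotent $e_0\in\sD_{G_0}(G_0)$ has
base change $e$. It is a closed idempotent.
\item For some $\al\in H^1(\bF_q,G_0)$, the object $e_0^\al$ is the idempotent
defined by an admissible pair for $G_0^\al$ over $\bF_q$.
\item The complex $e_0$ is pure of weight $0$. Each $M\in\bL(e)^F$ is the base
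change of a perverse object $M_0\in e_0\sD_{G_0}(G_0)$, pure of weight $0$,
such that $t_{(M_0\tens\bF_{q^n})^\al}$ has values in $R$ for all $n\ge1$ and
all $\al\in H^1(\bF_{q^n},G_0\tens\bF_{q^n})$.
\end{enumerate}
For each $M\in CS(G)^F$ choose any $M_0\in\sD_{G_0}(G_0)$ with base change $M$
that is pure of weight $0$ and has $\qab$-valued $T_{M_0}$, for instance one
as in {\upshape(c)}.
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{3}
\item The functions $T_{M_0}$, $M\in\bL(e)^F$, are linearly independent. They
have the same $\qab$-span as the $\bL$-packet of irreducible characters of
$e_0$.
\item The functions $T_{M_0}$, $M\in CS(G)^F$, form a basis of the
$\qab$-valued functions on $[G_0](\bF_q)$. It is orthonormal for
$\langle\phi_1\mid\phi_2\rangle=\int\phi_1\overline{\phi_2}$.
\end{enumerate}
\end{thm}

In \S\ref{s:ind} we show that every irreducible character belongs to a packet.
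In \S\ref{s:weil} we prove a form of (d) and (e) that involves no
normalization. The theorem is deduced in \S\ref{s:proofs}. A lemma on finite
$p$-groups is proved in the Appendix.

\section{Induction functors}\label{s:ind}

\subsection{Definition and known properties}\label{ss:ind}
Let $G_0'\subset G_0$ be a closed subgroup of codimension $d$. The map
$(g,x)\mapsto(gG_0',gxg^{-1})$ embeds $\Gt_0=G_0\times^{G_0'}G_0'$ in
$(G_0/G_0')\times G_0$, as a family of closed subgroups of $G_0$. Let
$f:\Gt_0\to G_0$ be the second projection. Since
$G_0\backslash\Gt_0=[G_0']$, an object $N_0\in\sD_{G_0'}(G_0')$ is the same as
an object $\widetilde N_0\in\sD_{G_0}(\Gt_0)$. Convolution corresponds to
fiberwise convolution over $G_0/G_0'$. One sets
\[
\ind N_0=f_!\widetilde N_0,\qquad\Ind N_0=f_*\widetilde N_0,
\]
and similarly over $\bF$.

\begin{thm}\label{t:ind}
Let $(H_0,\cL_0)$ be an admissible pair with normalizer $G_0'$, and let
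$e_0=\ind e_0'$.
\begin{enumerate}[\upshape(a)]
\item Both $e_0'$ and $e_0$ are weak idempotents, and their base changes $e'$
and $e$ are minimal idempotents.
\item The functor $\ind[d]:e'\sD_{G'}(G')\to e\sD_G(G)$ is an equivalence and
preserves perversity. On $e'\sD_{G'}(G')$ the canonical morphism
$\ind\to\Ind$ is invertible.
\end{enumerate}
\end{thm}

For the weak idempotents see \cite[\S\S5.8, 9.5]{B1}; the rest is
\cite[Thms.~1.41, 1.52]{BD}. By (b) and Theorem \ref{t:BD}(a), $\ind[d]$
induces a bijection $\bL(e')\to\bL(e)$. It commutes with $F^*$.

\subsection{Every character lies in a packet}

\begin{prop}\label{p:complete}
Each irreducible character of $G_0^\al(\bF_q)$ lies in the $\bL$-packet of the
idempotent defined by some admissible pair for $G_0^\al$.
\end{prop}

\begin{proof}
We may rename $G_0^\al$ as $G_0$. Given an irreducible representation $\rho$,
take $(H_0,\cL_0)$ from Theorem \ref{t:pairs} and put $e_0=\ind e_0'$. For
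$y\in(G_0/G_0')(\bF_q)$, let $\varepsilon_y$ be the trace function of
$\widetilde{e_0'}$ on the fiber over $y$, extended by zero to $G_0(\bF_q)$.
Since $e_0'*e_0'\cong e_0'$, each $\varepsilon_y$ is an idempotent of the
group algebra. The trace formula gives $t_{e_0}=\sum_y\varepsilon_y$, so
\[
\tr\rho(t_{e_0})=\sum_y\operatorname{rank}\rho(\varepsilon_y).
\]
At the base point $y$ we have $\varepsilon_y=q^{-h}t_{\cL_0}$, and
$\rho(\varepsilon_y)\ne0$ by the choice of the pair. Thus the sum is positive.
The central idempotent $t_{e_0}$ therefore acts on $\rho$ as the identity.
\end{proof}

\section{Weil formalism}\label{s:weil}

\subsection{Weil structures}
A \emph{Weil structure} on $K\in\sD_G(G)$ is an isomorphism $F^*K\cong K$. The
base change of an object of $\sD_{G_0}(G_0)$ has one, and Weil structures pass
through $*$, $\tens$ and $\bD$. On a character sheaf any two are proportional.
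Together with equivariance, a Weil structure gives isomorphisms
$F_g^*K\cong K$, hence a trace function $T_K\in\cC$. As before,
$T_{K*L}=T_K*T_L$.

The endomorphisms of $H^i_c(G,K)$ induced by the maps $F_g$ are the composites
of $F$ with the elements of $\Pi$. Apply the Grothendieck--Lefschetz formula to
each $F_g$ and average. By \eqref{e:integral},
\begin{equation}\label{e:trace}
\int T_K=\sum_i(-1)^i\tr\bigl(F;H_c^i(G,K)^\Pi\bigr).
\end{equation}

\subsection{Trace functions of character sheaves}

\begin{prop}\label{p:basis}
Give each element of $CS(G)^F$ an arbitrary Weil structure.
\begin{enumerate}[\upshape(a)]
\item For $M,N\in CS(G)^F$ we have $\int T_M\cdot T_{\bD N}=\delta_{M,N}$.
\item Let $e$ be a minimal idempotent with a Weil structure. The functions
$T_M$, $M\in\bL(e)^F$, form a basis of $T_e*\cC$. In particular, $T_e\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Verdier duality, $H_c^{-i}(G,M\tens\bD N)^\Pi$ is dual to
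\[
\Hom_{\sD(G)}(M,N[i])^\Pi=\Hom_{\sD_G(G)}(M,N[i]),
\]
compatibly with $F$. Now use \eqref{e:trace}, \eqref{e:hom}, and the fact that
$F$ fixes $\id_M$.

(b) The functions $T_M$ are independent by (a). They lie in $T_e*\cC$: since
$e*M\cong M$, the function $T_e*T_M$ is a nonzero multiple of $T_M$.

Let $\xi:\Spec\bF_q\to[G_0]$ be a point. Its fiber over another point $\xi'$ is
the variety of isomorphisms between $\xi$ and $\xi'$. By the trace formula,
$T_{\xi_!\ql}(\xi')$ is the number of such isomorphisms defined over $\bF_q$.
So $T_{\xi_!\ql}$ is a nonzero multiple of the delta-function at $\xi$. Hence
$T_e*\cC$ is spanned by the functions $T_K$ with $K=e*\xi_!\ql$.

Each such $K$ lies in $e\sD_G(G)$. By Theorem \ref{t:BD}(a), evaluation is an
isomorphism
\[
\bigoplus_{M\in\bL(e)}\ \bigoplus_i\ \Hom(M[i],K)\tens M[i]
\ \xrightarrow{\ \sim\ }\ K.
\]
The Weil structure permutes the summands according to the action of $F^*$ on
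$\bL(e)$. Summands that are moved contribute nothing to traces. A summand that
is fixed contributes a multiple of $T_M$. So the $T_M$ span $T_e*\cC$.

Finally, $\bL(e)^F$ contains a shift of $e$. It is therefore nonempty, and
$T_e\neq0$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}(a) and (b)}
Choose a Weil structure on $e$. As $T_e\neq0$, we have $T_e*\chi\ne0$ for an
irreducible character $\chi$ of some $G_0^\al(\bF_q)$. Proposition
\ref{p:complete} gives a weak idempotent $e_0$ such that $T_{e_0}*\chi=\chi$
and $e_0^\al$ is defined by an admissible pair for $G_0^\al$. Then
$T_e*T_{e_0}\ne0$. So the minimal idempotents $e$ and $e_0\tens\bF$ have
nonzero convolution, and are isomorphic. This proves existence in (a), and
also (b).

Now let $e_0$ be any weak idempotent with base change $e$. By Theorem
\ref{t:BD}, $\Hom(\e,e)\cong\Hom(e,e)$ is a line, spanned by an idempotent
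arrow $\eta$. Frobenius multiplies $\eta$ by some $c\neq0$. It then multiplies
the nonzero element $\eta*\eta\in\Hom(\e,e*e)$ by $c^2$. As
$e_0*e_0\cong e_0$, we get $c^2=c$, so $c=1$. The map
$\Hom(\e,e_0)\to\Hom(\e,e)^F$ is onto, because $\Gal(\bF/\bF_q)$ has
cohomological dimension $1$ (cf.~\cite[5.1.2]{BBD}). So $\eta$ comes from an
arrow $\e\to e_0$. This is an idempotent arrow, since invertibility can be
checked over $\bF$. Thus $e_0$ is closed.

If $\hat e_0$ is a second such weak idempotent, the two idempotent arrows give
morphisms $e_0\to e_0*\hat e_0\leftarrow\hat e_0$. They are invertible over
$\bF$, hence invertible. This proves uniqueness. \qed

\subsection{The Heisenberg case}
Fix an admissible pair $(H_0,\cL_0)$, with $G_0'$ and $e_0'$ as in
\S\ref{ss:admissible}.

\begin{lem}\label{l:heis}
The conjugation action of $G_0'$ on itself extends to an action of a unipotent
group $U_0\supset G_0'$, of exponent dividing $p^r$, with the following
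property. Each $N\in\bL(e')^F$ is the extension by zero of $\cE[\dim O]$,
where $O\subset G'$ is a closed $F$-stable $U$-orbit and $\cE$ is an
$F$-stable irreducible local system on $U\backslash O$.
\end{lem}

\begin{proof}
\emph{Step 1: the group.} Since $G_0'$ fixes $\cL_0\in H_0^*$, conjugation
$G'\times H\to H$ lifts along \eqref{e:extension} to a morphism
$G'\times\Ht\to\Ht$ fixing $A$ pointwise. The lift is unique, as $\Ht$ is
connected. It is therefore an action by automorphisms and is defined over
$\bF_q$. It induces the equivariant structure of $\cL_0$. Let
$U_0=\Ht_0\rtimes G_0'$ act on $G_0'$ by $(z,g)\cdot x=\varpi(z)gxg^{-1}$. The
subgroup $A$ is central and acts trivially.

The map $(z,g)\mapsto(\varpi(z)g,g)$ is a homomorphism $U\to G'\times G'$ with
kernel $A$. So $u\mapsto u^{p^r}$ maps $U$ into the finite group $A$, and is
constant on each connected coset $\Ht g$, $g\in G'$. Its value at $g$ is $1$.
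Hence $u^{p^r}=1$ for all $u$.

\emph{Step 2: equivariance.} The forgetful functor
$\sD_U(G')\to\sD_{G'}(G')$ is pullback along
$a:G'\backslash G'\to U\backslash G'$. This is a smooth fibration whose fiber
$\Ht$ is an affine space of dimension $h$. So $a^*$ is fully faithful and
$a_!a^*[2h](h)\cong\id$. By base change,
$a^*a_!N\cong(\varpi_!\ql)*N$ for every $N\in\sD_{G'}(G')$, and $A$ acts
through the first factor. Now $\cL$ is the isotypic part of $\varpi_!\ql$ for
some character $\omega$ of $A$. Taking $\omega$-parts gives
\[
e'*N\cong a^*\bigl((a_!N)^\omega\bigr)[2h](h).
\]
Thus every object of $e'\sD_{G'}(G')$ is $a^*K$ for some $K$ on which $A$ acts
by $\omega$. Conversely, for such a $K$ the formula gives
$e'*a^*K\cong a^*K$.

\emph{Step 3: the support.} By Step 2 we may regard $N\in\bL(e')^F$ as
$U$-equivariant. It remains $F$-stable and indecomposable, because $a^*$ is
fully faithful and commutes with $F^*$. Let $i:O\hookrightarrow G'$ be an
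orbit with $i^*N\ne0$. It is closed, being an orbit of a unipotent group on an
affine variety. By Step 2, $N\to i_*i^*N$ is a nonzero morphism in
$e'\sD_{G'}(G')$. By Theorem \ref{t:BD}(a) it is a split monomorphism. So the
support of $N$ is $O$, which is therefore $F$-stable. An equivariant perverse
sheaf on an orbit has the form $\cE[\dim O]$, where $\cE$ corresponds to a
representation of the finite component group of a stabilizer. Since $\cE$ is
indecomposable, it is irreducible.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(c)}\label{ss:c}
Call a square matrix $X$ \emph{$R$-unitary} if it has entries in $R$ and
$X^{-1}=\overline X^{\,t}$. Such a matrix is unitary under every embedding of
$R$ into the complex numbers, and $\tr X^{-1}=\overline{\tr X}$. The next
lemma is proved in the Appendix.

\begin{lem}\label{l:unitary}
Let $\Ga$ be a finite group of exponent dividing $p^r$, on which
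$1\in\widehat\bZ$ acts by an automorphism $\theta$. Let $\rho$ be an
irreducible $\ql$-representation of $\Ga$ with $\rho\circ\theta\cong\rho$.
Then $\rho$ extends to a continuous representation of
$\Ga\rtimes\widehat\bZ$ in which, for a suitable basis, $\Ga\rtimes\bZ$ acts
by $R$-unitary matrices.
\end{lem}

By (b) and \S\ref{ss:forms} we may assume that $e_0=\ind e_0'$ for an
admissible pair for $G_0$. Let $M\in\bL(e)^F$. By Theorem \ref{t:ind} and
Lemma \ref{l:heis},
\[
M\cong(\ind\cE)[m],\qquad m=d+\dim O,
\]
with $O$ and $\cE$ as in that lemma. The orbit $O$ comes from a closed
subvariety $O_0\subset G_0'$.

We first descend $\cE$. Choose $x\in O(\bF)$ and $u\in U(\bF)$ with
$u\cdot F(x)=x$. This pair is an $\bF_q$-point of $U_0\backslash O_0$. As the
action is transitive, it identifies this stack with $BS_0$, where $S_0$ is the
stabilizer of $x$ with Frobenius $\Ad(u)\circ F$. Put $\Ga=\pi_0(S)$; its
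exponent divides $p^r$. Local systems on $BS_0$ are continuous representations
of $\Ga\rtimes\widehat\bZ$, where $1\in\widehat\bZ$ is the geometric
Frobenius. The Frobenius element of any $\bF_{q^n}$-point lies in
$\Ga\times\{n\}$. So Lemma \ref{l:unitary} gives a local system $\cE_0$ on
$U_0\backslash O_0$, with base change $\cE$, on which all Frobenius elements
act by $R$-unitary matrices.

The closed subvariety $Y_0=G_0\times^{G_0'}O_0$ of $\Gt_0$ is smooth of pure
dimension $m$. Let $\cF_0$ be the pullback of $\cE_0$ to
$G_0\backslash Y_0=G_0'\backslash O_0$. By unitarity, $\cF_0$ is pure of weight
$0$, its Frobenius traces lie in $R$, and those of $\cF_0^\vee$ are their
complex conjugates.

Let $\la\in R^\times$ be the power of $\tau$ with $\la\bar\la=q^{-m}$. Write
$\la^{\deg}$ for the rank one local system, pulled back from $\Spec\bF_q$, on
which the geometric Frobenius acts by $\la$. Put
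\[
P_0=\cF_0[m]\tens\la^{\deg},\qquad M_0=f_!P_0.
\]
Then $P_0$ is pure of weight $0$. Since $q^{-m}\la^{-1}=\bar\la$, we have
$\bD P_0\cong\cF_0^\vee[m]\tens\bar\la^{\deg}$.

The base change of $M_0$ is $M$, so $M_0$ is perverse. The morphisms
$M_0\to e_0*M_0$ and $f_!P_0\to f_*P_0$ are invertible over $\bF$, by Theorems
\ref{t:BD}(b) and \ref{t:ind}(b), hence invertible. The first shows that
$M_0\in e_0\sD_{G_0}(G_0)$. The second shows that $M_0$ is pure of weight $0$,
because $f_!$ preserves weights $\le0$ and $f_*$ preserves weights $\ge0$
\cite[3.3.1, 6.2.3]{Del}. The same reasoning applies to
$e_0=f_!\widetilde{e_0'}\cong f_*\widetilde{e_0'}$: the complex
$\widetilde{e_0'}$ is pure of weight $0$, since $\cL_0$ has finite order and
$G_0\times^{G_0'}H_0$ is smooth and closed in $\Gt_0$.

Finally, the fiber of $G_0\backslash Y_0\to[G_0]$ over an $\bF_{q^n}$-point is
a variety. The trace of $M_0$ at that point is the sum of the traces of $P_0$
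over the $\bF_{q^n}$-points of the fiber, so it lies in $R$. This proves (c).
Applying the same formula to $\bD M_0\cong\bD f_*P_0\cong f_!\bD P_0$, we also
obtain
\begin{equation}\label{e:conjugate}
T_{\bD M_0}=\overline{T_{M_0}}.
\end{equation}

\subsection{Proof of Theorem \ref{t:main}(d) and (e)}
By Proposition \ref{p:basis}(b), the functions $T_{M_0}$, $M\in\bL(e)^F$, form
a basis of $T_{e_0}*\cC$. So does the $\bL$-packet of irreducible characters
of $e_0$. Both bases are $\qab$-valued, so their $\qab$-spans coincide. This
is (d).

By (d) and Proposition \ref{p:complete}, the functions $T_{M_0}$,
$M\in CS(G)^F$, span all $\qab$-valued functions on $[G_0](\bF_q)$. For the
objects $M_0$ built in \S\ref{ss:c}, they are orthonormal by
\eqref{e:conjugate} and Proposition \ref{p:basis}(a). Any other permitted
choice multiplies the Weil structure, and hence $T_{M_0}$, by a scalar $c$. As
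$T_{M_0}\ne0$, we have $c\in\qab$. As both choices are pure of weight $0$, we
have $c\bar c=1$. So orthonormality holds for every choice, which proves (e).
\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{l:unitary}}
Finite $p$-groups are monomial, so $\rho$ is induced from a character
$\psi:B\to\mu_{p^r}$ of a subgroup $B$. Thus $\rho$ has a basis $\rho(\ga)v$,
where $\ga$ runs over representatives of $\Ga/B$ and $B$ acts on $v$ by
$\psi$. We work in the $\qab$-span of this basis, with the Hermitian form that
makes the basis orthonormal. The form is positive definite, and $\Ga$ acts by
$R$-unitary monomial matrices.

The operator
\[
P=\frac1{\abs B}\sum_{b\in B}\psi(b)^{-1}\rho(\theta b)
\]
is an orthogonal projector with entries in $R$. It is nonzero, because $\psi$
occurs in the restriction of $\rho\circ\theta\cong\rho$ to $B$. Choose a basis
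vector $w$ with $Pw\ne0$. Let $C$ be the group of those $b\in B$ for which
$\rho(\theta b)$ preserves the line through $w$. For the other $b$, the vector
$\rho(\theta b)w$ is orthogonal to $w$. Hence
\[
0\ne\langle Pw,Pw\rangle=\langle Pw,w\rangle
=\frac1{\abs B}\sum_{b\in C}\psi(b)^{-1}\langle\rho(\theta b)w,w\rangle.
\]
The summand is a character of $C$, which must be trivial as the sum is
nonzero. Therefore $\langle Pw,Pw\rangle=[B:C]^{-1}=p^{-s}$ for some $s\ge0$.

So $v'=\tau^sPw$ is a unit vector with coordinates in $R$, and
$\rho(\theta b)v'=\psi(b)v'$ for $b\in B$. The rule
$\Phi(\rho(\ga)v)=\rho(\theta\ga)v'$ defines a matrix $\Phi$ over $R$ with
$\Phi\rho(\ga)=\rho(\theta\ga)\Phi$. By Schur's lemma
$\overline\Phi^{\,t}\Phi$ is a scalar, and this scalar is
$\langle v',v'\rangle=1$. Sending $1\in\bZ$ to $\Phi$ extends $\rho$ to an
action of $\Ga\rtimes\bZ$ by $R$-unitary matrices.

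Since $\ell\ne p$, the ring $R$ lies in the ring of integers of a finite
extension of $\bQ_\ell$. The invertible matrices over that ring form a
profinite group, so the action extends continuously to
$\Ga\rtimes\widehat\bZ$. \qed

\end{document}
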